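\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\id}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\TV}{\mathrm{TV}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{The optimal sample complexity of gentle shadow tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shadow tomography asks for the acceptance probabilities of $m$ known two-outcome measurements on an unknown $d$-dimensional state, each within an error $\eps$. Aaronson and Rothblum asked for procedures that are in addition $\alpha$-gentle, meaning that they move every product input by at most $\alpha$ in trace distance. Their lower bound on the number of copies is of order $\log m\,\sqrt{\log d}/\eps^2$, up to lower-order logarithmic factors.

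We determine the optimal number of copies up to universal constants, whenever neither of $m$ and $d$ is very small compared with the other parameters. It is $\log^2 m\,\log^2 d/(\alpha^2\eps^4)$ if every outcome has to be gentle, and $\log^2 m\,\log d/(\alpha^2\eps^4)$ if gentleness is required on average. In particular, the recent dimension-free rates for shadow tomography cannot be attained gently.

The optimal measurement rests on an exponential mechanism for non-commuting scores, which is normalized through operator geometric means and is gentle by the Kantorovich inequality. The lower bounds hold for arbitrary measurements and already for commuting observables.
\end{abstract}

\section{Introduction}

A quantum measurement changes the system that it observes. This matters most when copies of a state are costly, when they are needed again after the observation, or when many incompatible properties have to be read from the same copies. The last situation is formalized by \emph{shadow tomography} \cite{Aar}. One is given matrices $0\le E_1,\dots,E_m\le\id$ and $n$ copies of an unknown state $\rho$ on $\C^d$, and has to estimate every $\Tr[E_i\rho]$ within $\eps$. We ask how large $n$ must be if the copies have to be handed back almost unchanged.

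\smallskip

Aaronson \cite{Aar} proved that $\tilde O(\log^4m\,\log d/\eps^4)$ copies are enough when the copies may be destroyed. B\u{a}descu and O'Donnell \cite{BO} lowered this to $\tilde O(\log^2m\,\log d/\eps^4)$, and Chen, O'Donnell, Pelecanos and Wright \cite{COPW} to the order $\log m\,\sqrt{\log d}/\eps^3$. The latter two procedures are \emph{online}: they answer each $E_i$ before seeing the next. Most recently, \cite{JHL} and \cite{GPSTW} obtained the bound $O(\log^2m/\eps^2)$, in which the dimension does not appear.

The gentle version of the problem is due to Aaronson and Rothblum \cite{AR}. They call a measurement $M$ on $n$ registers $\alpha$-gentle on product states if
\begin{equation}\label{eq:gentle}
 \norm{\sigma_{M\to\omega}-\sigma}_{Tr}\le\alpha
\end{equation}
for each product state $\sigma$ and each outcome $\omega$, where $\sigma_{M\to\omega}$ is the post-measurement state. They call it $(\alpha,\delta)$-gentle if \eqref{eq:gentle} fails with probability at most $\delta$. They give an online $(\eps,\delta)$-gentle procedure with $O((\log^2m+\log(1/\delta))\log^2d/\eps^8)$ copies, and conjecture that the dependence on $d$ and $\eps$ is an artifact of the analysis. They also show that gentleness implies differential privacy, so that the fingerprinting bound of \cite{BUV} gives the lower bound $\tilde\Omega(\log m\,\sqrt{\log d}/\eps^2)$. To our knowledge this lower bound has not been improved beyond logarithmic factors, and the correct exponent was not known for any of $\log m$, $\log d$ and $1/\eps$.

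For a single register, Butucea, Johannes and Stein \cite{BJS} made the link between gentleness and privacy exact. They observe that privacy is a bound on the ratio of the extreme eigenvalues of each effect. The Kantorovich inequality turns this ratio into a sharp bound on the disturbance, and in the other direction gentleness forces likelihoods to be nearly constant. They deduce the minimax rates, up to a logarithmic factor, for state estimation by separate gentle measurements of the copies. We carry both halves of this argument over to joint measurements of many registers.

\smallskip

Let $\mathcal N(m,d,\eps,\alpha)$ be the least $n$ for which every list $E_1,\dots,E_m$ admits an $\alpha$-gentle measurement that solves shadow tomography with probability $2/3$. Let $\mathcal N_{av}(m,d,\eps,\alpha)$ be the same number when only the expectation of the left side of \eqref{eq:gentle} has to be at most $\alpha$. We consider the range
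\begin{equation}\label{eq:range}
 \alpha\le\tfrac1{240},\qquad \eps\le\tfrac1{60},\qquad m,d\ge3,\qquad \log d\le\eps^2\sqrt m,\qquad \log m\le\eps^2\sqrt d .
\end{equation}
Some restriction of this kind is needed, since for example the dimension plays no role when $m=1$. \textbf{Our main result is that, throughout the range \eqref{eq:range} and up to universal constants,}
\begin{equation}\label{eq:main}
 \mathcal N\asymp\frac{\log^2m\,\log^2d}{\alpha^2\eps^4}
 \qquad\text{and}\qquad
 \mathcal N_{av}\asymp\frac{\log^2m\,\log d}{\alpha^2\eps^4}.
\end{equation}
Thus the factor $\log^2m$ in the bound of \cite{AR} is necessary, and the factor $\log^2d$ is necessary if no exceptional outcomes are allowed. No gentle procedure can match the rates of \cite{COPW,JHL,GPSTW}. The rates \eqref{eq:main} also have a simple reading in terms of classical privacy. Releasing $m$ statistical queries on a universe of size $d$ costs about $\log m\,\log d/\eps^2$ samples under pure privacy \cite{Fit} and about $\log m\,\sqrt{\log d}/\eps^2$ samples under approximate privacy \cite{HR,BUV,LT}. Gentleness costs the squares of these numbers.

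We do not determine the dependence on $\delta$ for $(\alpha,\delta)$-gentle measurements, and we make no claim of computational efficiency. The sample complexity of shadow tomography without a gentleness constraint remains open.

Section~\ref{sec:fund} fixes the notation and recalls three standard tools. Section~\ref{sec:gentle} extends the eigenvalue condition of \cite{BJS} to many registers and relates it to gentleness. In Section~\ref{sec:select} we construct a gentle exponential mechanism, which is our main new device. Section~\ref{sec:upper} contains the two upper bounds in \eqref{eq:main}. Section~\ref{sec:lower} contains the two lower bounds, with a general reduction in~\ref{sec:scheme} and the hard family of states in~\ref{sec:family}. The longer proofs are collected in the appendices.

\section{Fundamentals of shadow tomography}\label{sec:fund}

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, and logarithms are natural unless a base is given. Throughout, $h=\log(2d)$. For a matrix $X$ we denote the operator norm by $\norm X_{op}$, and we set $\norm X_1=\Tr|X|$ and $\norm X_{Tr}=\frac12\norm X_1$. A \emph{contraction} is a Hermitian matrix of operator norm at most $1$. For $X$ on $\C^d$ we let $\overline X=\frac1n\sum_{j=1}^nX^{(j)}$, where $X^{(j)}$ acts as $X$ on the $j$-th register of $(\C^d)^{\otimes n}$. A \emph{product state} has the form $\sigma=\rho_1\otimes\dots\otimes\rho_n$. The total variation distance is denoted by $\TV$.

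\subsection{Measurements and estimators}

A measurement $M$ is a finite family $(\mathcal M_\omega)_{\omega\in\Omega}$ of completely positive maps on the matrices over $(\C^d)^{\otimes n}$ whose sum preserves the trace. On the input $\sigma$ it returns $\omega$ with probability $\Prob_\sigma(\omega)=\Tr\mathcal M_\omega(\sigma)$ and leaves the state $\sigma_{M\to\omega}=\mathcal M_\omega(\sigma)/\Prob_\sigma(\omega)$. Positive matrices $A_\omega$ summing to $\id$ are called \emph{effects}. By the measurement with these effects we mean the one with $\mathcal M_\omega(\sigma)=A_\omega^{1/2}\sigma A_\omega^{1/2}$. Our lower bounds apply to all measurements.

\begin{definition}
A measurement $M$ is $\eps$-accurate for $E_1,\dots,E_m$ if there is an estimator $\hat f:\Omega\to\R^m$ such that, for every state $\rho$,
\[
 \Prob_{\rho^{\otimes n}}\Big(\max_{i\in[m]}\big|\hat f_i(\omega)-\Tr[E_i\rho]\big|\le\eps\Big)\ge\frac23 .
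\]
\end{definition}

\subsection{Matrix inequalities}

The \emph{geometric mean} of positive definite matrices is $A\#B=A^{1/2}(A^{-1/2}BA^{-1/2})^{1/2}A^{1/2}$. It is symmetric, it is monotone in both arguments, and it satisfies
\[
 (A\#B)^{-1}=A^{-1}\#B^{-1},\qquad (sA)\#(tB)=\sqrt{st}\,(A\#B),\qquad A\#B\le\tfrac12(A+B)
\]
for $s,t>0$; see \cite[Chapter 4]{Bha}. Applying the last inequality to $tA$ and $B/t$ and optimizing over $t$, we get for every state $\sigma$
\begin{equation}\label{eq:gm}
 \Tr[\sigma(A\#B)]\le\sqrt{\Tr[\sigma A]\Tr[\sigma B]} .
\end{equation}

Next, let $X$ be Hermitian with spectrum in an interval of length $w$, and let $\sigma$ be a product state. Under $\sigma$ the observable $\overline X$ is an average of independent random variables. Jensen's inequality and Hoeffding's lemma therefore give
\begin{equation}\label{eq:hoeff}
 e^{\Tr[\sigma\overline X]}\le\Tr\big[\sigma e^{\overline X}\big]\le e^{\Tr[\sigma\overline X]+w^2/(8n)} .
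\end{equation}

Finally, we need the regret bound for matrix multiplicative weights \cite{AK,ACHKN}.

\begin{lemma}\label{lem:mmw}
Let $T\ge h$ be an integer. To each sequence $Y_1,\dots,Y_{t-1}$ of contractions on $\C^d$ one can assign a state $\xi_t$ and a Hermitian matrix $Z_t$ with $\norm{Z_t}_1\le1$, in such a way that for all contractions $Y_1,\dots,Y_T$
\[
 \lambda_{max}\Big(\sum_{t=1}^TY_t\Big)\le\sum_{t=1}^T\Tr[\xi_tY_t]+2\sqrt{Th}
 \quad\text{and}\quad
 \Big\|\sum_{t=1}^TY_t\Big\|_{op}\le\sum_{t=1}^T\Tr[Z_tY_t]+2\sqrt{Th}.
\]
\end{lemma}

\begin{proof}
Let $\gamma=\sqrt{h/T}\le1$ and let $\xi_t$ be proportional to $\exp(\gamma\sum_{s<t}Y_s)$. We have $e^{\gamma Y_t}\le(1+\gamma^2)\id+\gamma Y_t$. By the Golden--Thompson inequality, $\log\Tr\exp(\gamma\sum_{s\le t}Y_s)$ thus increases in step $t$ by at most $\gamma\Tr[\xi_tY_t]+\gamma^2$. Its initial value is at most $h$ and its final value is at least $\gamma\lambda_{max}(\sum_tY_t)$, which proves the first bound. For the second, run the same argument with the matrices $Y_t\oplus(-Y_t)$ on $\C^{2d}$, and let $Z_t$ be the difference of the two diagonal blocks of the resulting state.
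\end{proof}

\section{Gentle measurements on many registers}\label{sec:gentle}

We write $\Delta_\omega(\sigma)=\norm{\sigma_{M\to\omega}-\sigma}_{Tr}$ for the disturbance, with $\Delta_\omega(\sigma)=0$ if $\Prob_\sigma(\omega)=0$.

\begin{definition}
A measurement is $\alpha$-gentle if $\Delta_\omega(\sigma)\le\alpha$ for all product states $\sigma$ and all $\omega$. It is $\alpha$-gentle on average if $\sum_\omega\Prob_\sigma(\omega)\Delta_\omega(\sigma)\le\alpha$ for all product states $\sigma$.
\end{definition}

On one register, the eigenvalue condition of \cite{BJS} for an effect $A$ reads $\lambda_{max}(A)\le e^c\lambda_{min}(A)$. It says that $A$ is within a factor $e^c$ of a multiple of the identity. We impose this on each register in turn, and we allow the multiple to be an operator on the other registers.

\begin{definition}
A positive definite matrix $A$ on $(\C^d)^{\otimes n}$ is $c$-balanced if for every $j\in[n]$ there is a positive definite $B_j$, acting as the identity on register $j$, such that $B_j\le A\le e^cB_j$.
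\end{definition}

If $A$ is $c$-balanced and two states $\sigma,\sigma'$ agree after one register is traced out, then $\Tr[\sigma A]\le e^c\Tr[\sigma'A]$. A measurement with $c$-balanced effects is therefore $c$-differentially private in the sense of \cite{AR}. The operator formulation has the advantage that it survives several nonlinear operations.

\begin{lemma}\label{lem:closure}
Positive linear combinations, inverses and geometric means of $c$-balanced matrices are $c$-balanced. If $X$ is Hermitian with spectrum in an interval of length $w$, then $e^{\overline X}$ is $(w/n)$-balanced.
\end{lemma}

\begin{proof}
Suppose that $B_j\le A\le e^cB_j$ and $B_j'\le A'\le e^cB_j'$. These inequalities can be scaled and added. They also imply $e^{-c}B_j^{-1}\le A^{-1}\le B_j^{-1}$ and $B_j\#B_j'\le A\#A'\le e^c(B_j\#B_j')$. All the bounding matrices act as the identity on register $j$. For the last claim write $e^{\overline X}=(e^{X/n})^{\otimes n}$, and obtain $B_j$ by replacing the $j$-th factor with its smallest eigenvalue.
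\end{proof}

The Kantorovich inequality can be applied to a balanced matrix one register at a time. This gives the following auxiliary bound, proved in Appendix~\ref{app:gentle}. For measurements that act on the registers separately, a disturbance bound of the same order is part of the main theorem of \cite{AR}.

\begin{lemma}\label{lem:kant}
Let $A$ be $c$-balanced and let $\sigma$ be a product state. Then
\[
 \Tr[\sigma A]\,\Tr[\sigma A^{-1}]\le e^{nc^2/4}
 \qquad\text{and}\qquad
 \Big\|\frac{A^{1/2}\sigma A^{1/2}}{\Tr[\sigma A]}-\sigma\Big\|_{Tr}\le\frac{c\sqrt n}2 .
\]
\end{lemma}

We turn to the converse direction. For $x\in[d]^n$ let $p_\omega(x)$ be the probability of $\omega$ on the basis state $|x\rangle$. For a distribution $P$ on $[d]$ let $\rho_P$ be the corresponding diagonal state, and let $p_\omega(P)=\E_{x\sim P^n}[p_\omega(x)]$ be the probability of $\omega$ on $\rho_P^{\otimes n}$. Privacy says that $p_\omega(x)$ changes little when one entry of $x$ is replaced. Gentleness says that it changes little when all entries are resampled, and this is the source of the squares in \eqref{eq:main}.

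\begin{proposition}\label{prop:stable}
Let $P$ be a distribution on $[d]$ and let $x\sim P^n$.
\begin{enumerate}
\item[i)] If $M$ is $\alpha$-gentle, then $\E|p_\omega(x)-p_\omega(P)|\le4\alpha\,p_\omega(P)$ for every $\omega$.
\item[ii)] If $M$ is $\alpha$-gentle on average, then $\sum_\omega\E|p_\omega(x)-p_\omega(P)|\le4\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\sigma=\rho_P^{\otimes n}$ and $\sigma_x=|x\rangle\langle x|$, and consider the measure
\[
 \nu(x,x')=P^n(x)\,\langle x'|\mathcal M_\omega(\sigma_x)|x'\rangle .
\]
Its first marginal is $P^n(x)p_\omega(x)$. Its mass off the diagonal is at most $\E[p_\omega(x)\Delta_\omega(\sigma_x)]$, so its two marginals differ by at most twice this amount in $\ell_1$. Its second marginal is the diagonal of $\mathcal M_\omega(\sigma)$, which lies within $\ell_1$-distance $2p_\omega(P)\Delta_\omega(\sigma)$ of $p_\omega(P)P^n$. Hence
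\[
 \E|p_\omega(x)-p_\omega(P)|\le2\,\E[p_\omega(x)\Delta_\omega(\sigma_x)]+2\,p_\omega(P)\Delta_\omega(\sigma).
\]
Both claims follow because $\sigma$ and all $\sigma_x$ are product states.
\end{proof}

\section{Gentle selection from a finite set}\label{sec:select}

Suppose that each element $y$ of a finite set $\mathcal Y$ carries a cost $\Gamma_y(\rho)>0$. As in the exponential mechanism \cite{MT}, we would like to draw $y$ with probability proportional to $1/\Gamma_y(\rho)$. It is easy to find balanced matrices $K_y$ that represent the weights $1/\Gamma_y$. The difficulty is to normalize them. The usual choice $S^{-1/2}K_yS^{-1/2}$ with $S=\sum_yK_y$ involves products of non-commuting matrices, and Lemma~\ref{lem:closure} says nothing about products.

\subsection{Normalization by reciprocal matrices}

We write the target probability as $(\sum_z\Gamma_y/\Gamma_z)^{-1}$ and represent each ratio $\Gamma_y/\Gamma_z$ by a matrix of its own. It is enough that these matrices are reciprocal in pairs. For scalars, the next inequality is known from the theory of pairwise comparisons \cite{SM}.

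\begin{lemma}\label{lem:recip}
Let $(R_{yz})_{y,z\in\mathcal Y}$ be positive definite matrices with $R_{zy}=R_{yz}^{-1}$, and let $F_y=(\sum_zR_{yz})^{-1}$. Then $\sum_yF_y\le\id$.
\end{lemma}

\begin{proof}
Put $F=\sum_yF_y$. Fix a vector $v$ and let $u_y=F_yv$. Then
\[
 \langle v,F_yv\rangle=\langle u_y,F_y^{-1}u_y\rangle=\sum_z\langle u_y,R_{yz}u_y\rangle .
\]
Expanding $\|R^{1/2}u-R^{-1/2}u'\|^2\ge0$ gives $\langle u,Ru\rangle+\langle u',R^{-1}u'\rangle\ge2\operatorname{Re}\langle u,u'\rangle$. Therefore
\[
 \langle v,Fv\rangle=\frac12\sum_{y,z}\Big(\langle u_y,R_{yz}u_y\rangle+\langle u_z,R_{yz}^{-1}u_z\rangle\Big)\ge\sum_{y,z}\operatorname{Re}\langle u_y,u_z\rangle=\norm{Fv}^2 .
\]
This means $F^2\le F$, and so $F\le\id$.
\end{proof}

\subsection{The gentle exponential mechanism}

\begin{theorem}\label{thm:select}
Suppose that each cost is a nonempty finite sum
\[
 \Gamma_y(\rho)=\sum_sb_{ys}\exp\big(\Tr[G_{ys}\rho]\big),
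\]
where $b_{ys}>0$ and the $G_{ys}$ are Hermitian with $\norm{G_{ys}}_{op}\le\Lambda$. For every $n$ there is a $(20\Lambda/\sqrt n)$-gentle measurement with outcomes in $\mathcal Y\cup\{\bot\}$ such that, for all states $\rho$ and all $y\in\mathcal Y$,
\[
 \Prob_{\rho^{\otimes n}}(y)\ge\frac9{10}\,e^{-3\Lambda^2/n}\,\frac{\Gamma_y(\rho)^{-1}}{\sum_z\Gamma_z(\rho)^{-1}} .
\]
\end{theorem}

\begin{proof}
Let $c=4\Lambda/n$ and define
\[
 A_y=\sum_{s,s'}b_{ys}b_{ys'}\exp\big(\overline{G}_{ys}+\overline{G}_{ys'}\big),\qquad R_{yz}=A_y\#A_z^{-1},\qquad F_y=\Big(\sum_zR_{yz}\Big)^{-1}.
\]
By Lemma~\ref{lem:closure}, these matrices and $F=\sum_yF_y$ are $c$-balanced. Moreover $R_{yz}^{-1}=A_y^{-1}\#A_z=R_{zy}$, so $F\le\id$ by Lemma~\ref{lem:recip}. We use the effects $\frac9{10}F_y$ and $F_\bot=\id-\frac9{10}F\ge\frac1{10}\id$.

We first check that $F_\bot$ is balanced. If $B_j\le F\le e^cB_j$, then $0\le F-B_j\le(1-e^{-c})F\le c\id$. Hence
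\[
 F_\bot\le\id-\tfrac9{10}B_j\le F_\bot+c\id\le e^{10c}F_\bot .
\]
All effects are thus $10c$-balanced, and Lemma~\ref{lem:kant} bounds the disturbance by $5c\sqrt n=20\Lambda/\sqrt n$.

Now let $\sigma=\rho^{\otimes n}$ and write $\Gamma_y=\Gamma_y(\rho)$. By \eqref{eq:hoeff} with $w=4\Lambda$,
\[
 \Gamma_y^2\le\Tr[\sigma A_y]\le e^{2\Lambda^2/n}\,\Gamma_y^2 .
\]
Lemma~\ref{lem:kant} then gives $\Tr[\sigma A_z^{-1}]\le e^{4\Lambda^2/n}\,\Gamma_z^{-2}$, and \eqref{eq:gm} gives $\Tr[\sigma R_{yz}]\le e^{3\Lambda^2/n}\,\Gamma_y/\Gamma_z$. The claim follows from Jensen's inequality $\Tr[\sigma F_y]\ge1/\Tr[\sigma F_y^{-1}]$.
\end{proof}

Note that the bounds depend neither on $|\mathcal Y|$ nor on $d$, and that the $G_{ys}$ need not commute.

\section{Gentle estimation of many observables}\label{sec:upper}

\subsection{A measurement that is gentle for every outcome}

We apply Theorem~\ref{thm:select} to the set of all possible runs of the multiplicative weights algorithm. Let $W_1,\dots,W_{2m}$ be the matrices $\pm E_1,\dots,\pm E_m$, and set
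\begin{equation}\label{eq:param}
 T=\Big\lceil\frac{64h}{\eps^2}\Big\rceil,\qquad\eta=\frac{4\log(2m)}\eps,\qquad H=\eta\sqrt{Th},\qquad\Lambda=32H .
\end{equation}
A \emph{transcript} is a sequence $\tau=(i_1,\dots,i_T)\in[2m]^T$. Let $\xi_t$ be the state that Lemma~\ref{lem:mmw} assigns to $W_{i_1},\dots,W_{i_{t-1}}$, and let $\hat\rho(\tau)=\frac1T\sum_t\xi_t$. For a second sequence $\tau'=(j_1,\dots,j_T)\in[2m]^T$ and a Hermitian matrix $X$ define
\[
 G_{\tau\tau'}=\eta\sum_{t=1}^T(W_{j_t}-W_{i_t}),\qquad
 e_{\tau\tau'}(X)=\exp\Big(\eta\sum_{t=1}^T\Tr\big[(W_{j_t}-W_{i_t})(X-\xi_t)\big]\Big),
\]
where the $\xi_t$ are those of $\tau$. Then $e_{\tau\tau'}(X)$ is a positive multiple of $\exp(\Tr[G_{\tau\tau'}X])$. The cost of $\tau$ is
\begin{equation}\label{eq:cost}
 \Gamma_\tau(\rho)=\sum_{\tau':\ \norm{G_{\tau\tau'}}_{op}\le\Lambda}e_{\tau\tau'}(\rho).
\end{equation}
The sum is nonempty because it contains $\tau'=\tau$.

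Without the restriction on $\tau'$, the number $1/\Gamma_\tau(\rho)$ would be the probability of $\tau$ when each $i_t$ is drawn by the classical exponential mechanism. The exponents could then have norm of order $\eta T$, which exceeds $H$ by a factor of order $1/\eps$. The truncation removes this factor, and the next proposition shows that it does not harm the accuracy.

\begin{proposition}\label{prop:transcript}
Let $m,d\ge2$ and $\eps\in(0,1]$, and let $\rho$ be a state. Call $\tau$ inaccurate if $|\Tr[E_i(\hat\rho(\tau)-\rho)]|>\eps$ for some $i$. Then
\[
 \sum_\tau\Gamma_\tau(\rho)^{-1}\ge1\qquad\text{and}\qquad\sum_{\tau\ \mathrm{inaccurate}}\Gamma_\tau(\rho)^{-1}\le\frac1{10}.
\]
\end{proposition}

The proof, in Appendix~\ref{app:transcript}, compares $1/\Gamma_\tau$ with a distance-penalized envelope of the transcript likelihood. We take this envelope, and the grouping of its terms by distance, from the work of Fitzsimons \cite{Fit} on classical pure privacy. That work controls the envelope by sampling elements of the data universe, which is not available for quantum states. We use a regret bound instead.

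\begin{theorem}\label{thm:upper}
There is a universal constant $C$ such that, for all $m,d\ge2$ and $\eps,\alpha\in(0,1]$,
\[
 \mathcal N(m,d,\eps,\alpha)\le C\,\frac{\log^2m\,\log^2d}{\alpha^2\eps^4}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:param} we have $\Lambda=O(\log m\,\log d/\eps^2)$. Take $n=\lceil400\Lambda^2/\alpha^2\rceil$ and apply Theorem~\ref{thm:select} to the costs \eqref{eq:cost}. The resulting measurement is $\alpha$-gentle. On the outcome $\tau$ we report the numbers $\Tr[E_i\hat\rho(\tau)]$, and on $\bot$ we report zeros. By Proposition~\ref{prop:transcript}, an accurate transcript is obtained with probability at least $\frac9{10}\cdot e^{-3/400}\cdot\frac9{10}>\frac23$.
\end{proof}

\subsection{An online measurement that is gentle on average}

If gentleness is only needed on average, one can use the sequential scheme of \cite{HR,AR,BO} with the logistic test of \cite{COPW}. The estimate in \cite{COPW} of the damage caused by this test already points to the rate below, so we claim little novelty for it. We include a direct proof in order to match the lower bound without logarithmic losses.

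Let $s(z)=1/(1+e^{-z})$ and
\[
 K=\Big\lceil\frac{16h}{\eps^2}\Big\rceil,\qquad\lambda=\frac4\eps\log\big(20(m+K)\big).
\]
The procedure keeps a list of contractions, initially empty, and the state $\xi$ that Lemma~\ref{lem:mmw} with $T=K$ assigns to this list. To \emph{test} a matrix $W$ it performs the measurement with effects $s(Z)$ (``update'') and $\id-s(Z)$ (``pass''), where
\[
 Z=\lambda\Big(\overline W-\big(\Tr[W\xi]+\tfrac34\eps\big)\id\Big).
\]
On receiving $E_i$ it tests $E_i$ and then $-E_i$. As soon as a test of some $W$ says ``update'', it appends $W$ to the list and starts again with the same $E_i$. When both tests pass, it answers $\Tr[E_i\xi]$. After the $K$-th update it stops measuring and answers $0$ from then on. The outcome $\omega$ is the sequence of all test results.

\begin{theorem}\label{thm:online}
Let $m,d\ge2$, $\eps\in(0,1]$, $\alpha\in(0,\frac15]$ and $n\ge8K\lambda^2/\alpha^2$. Then the procedure is $\eps$-accurate and satisfies $\sum_\omega\Prob_\sigma(\omega)\Delta_\omega(\sigma)^2\le\alpha^2$ for all product states $\sigma$. This remains true if each $E_i$ is chosen as a function of the earlier answers. In particular, in the range \eqref{eq:range},
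\[
 \mathcal N_{av}(m,d,\eps,\alpha)\le C\,\frac{\log^2m\,\log d}{\alpha^2\eps^4}
\]
for a universal constant $C$.
\end{theorem}

The proof is given in Appendix~\ref{app:online}.

\section{Lower bounds for gentle shadow tomography}\label{sec:lower}

The following theorem matches Theorems~\ref{thm:upper} and~\ref{thm:online}, and completes the proof of \eqref{eq:main}.

\begin{theorem}\label{thm:lower}
There is a universal constant $c>0$ such that, in the range \eqref{eq:range},
\[
 \mathcal N(m,d,\eps,\alpha)\ge c\,\frac{\log^2m\,\log^2d}{\alpha^2\eps^4}
 \qquad\text{and}\qquad
 \mathcal N_{av}(m,d,\eps,\alpha)\ge c\,\frac{\log^2m\,\log d}{\alpha^2\eps^4}.
\]
Both bounds hold for one explicit list of diagonal matrices $E_1,\dots,E_m$.
\end{theorem}

\subsection{General scheme}\label{sec:scheme}

We look for a family of diagonal states with two properties. Any single estimate should be correct for only an exponentially small part of the family, and a single copy should carry little information about each parameter.

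\begin{definition}\label{def:hard}
Let $\Theta=[-\frac12,\frac12]^D$. A family $(P_\theta)_{\theta\in\Theta}$ of distributions on $[d]$ is $(D,J)$-hard for $E_1,\dots,E_m$ at accuracy $\eps$ if the following hold.
\begin{enumerate}
\item[(a)] For every $y\in\R^m$, the set $\Theta_y=\{\theta\in\Theta:\max_i|\Tr[E_i\rho_{P_\theta}]-y_i|\le\eps\}$ has volume at most $e^{-D}$.
\item[(b)] For all $\theta,\theta'$, the Kullback--Leibler divergence satisfies $D_{KL}(P_\theta\|P_{\theta'})\le2\norm{\theta-\theta'}_2^2/J$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:scheme}
Suppose that a $(D,J)$-hard family exists, with $D\ge100$. Let $\alpha\le\frac1{240}$ and let $M$ be an $\eps$-accurate measurement on $n$ copies.
\begin{enumerate}
\item[i)] If $M$ is $\alpha$-gentle, then $n\ge D^2/(320\alpha)^2$.
\item[ii)] If $M$ is $\alpha$-gentle on average, then $n\ge JD/(6\cdot10^5\alpha^2)$.
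\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:lower}. Part i) is a packing argument in the spirit of \cite{HT}. Privacy alone would connect two inputs in $n$ steps, whereas Proposition~\ref{prop:stable} connects them in $O(\sqrt n)$ steps. For part ii) we use correlated sampling, as in \cite{Stable}, to make the outcome an almost deterministic function of $\theta$. We then apply an isoperimetric inequality to the regions on which this function is constant, following the approach of \cite{HIKLY} to replicable mean estimation.

\subsection{Construction of the hypothesis states}\label{sec:family}

The family combines a reconstruction problem with many independent coins, like the hard instances for private query release in \cite{BUV,LT}. Assume \eqref{eq:range}. Let $q$ be the largest power of two with $q\le(60\eps)^{-2}$, and set
\[
 k=\lfloor\tfrac12\log_2m\rfloor,\qquad L=\lfloor\tfrac12\log_2d\rfloor,\qquad J=kq,\qquad D=JL .
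\]
By \eqref{eq:range} we have $\sqrt m,\sqrt d\ge3600$, so $k,L\ge11$ and $D\ge100$. Moreover $kq\le\eps^{-2}\log m\le\sqrt d$ and $Lq\le\eps^{-2}\log d\le\sqrt m$, which gives
\[
 J\,2^L\le d\qquad\text{and}\qquad Lq\,2^k\le m .
\]
We label $J2^L$ of the basis vectors by triples $(a,b,z)\in[k]\times[q]\times\{-1,1\}^L$. For $\theta=(\theta_{abl})\in\Theta$ let
\begin{equation}\label{eq:family}
 P_\theta(a,b,z)=\frac1J\prod_{l=1}^L\frac{1+\theta_{abl}z_l}2 .
\end{equation}
Let $V\in\{-1,1\}^{q\times q}$ be a Hadamard matrix, so that $V/\sqrt q$ is orthogonal. For $l\in[L]$, $u\in[q]$ and $s\in\{-1,1\}^k$, let $E_{l,u,s}$ be the diagonal matrix with entry $(1+s_aV_{ub}z_l)/2$ at $(a,b,z)$ and entry $0$ at the unlabelled basis vectors. We pad this list with zero matrices to length $m$.

\begin{lemma}\label{lem:hard}
The family \eqref{eq:family} is $(D,J)$-hard for this list at accuracy $\eps$.
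\end{lemma}

\begin{proof}
The expectations are
\[
 \Tr[E_{l,u,s}\,\rho_{P_\theta}]=\frac12+\frac1{2J}\sum_{a=1}^ks_a\sum_{b=1}^qV_{ub}\theta_{abl}.
\]
Let $\theta,\theta'\in\Theta_y$ and $w=\theta-\theta'$. Maximizing over $s$ shows that $\sum_a|\sum_bV_{ub}w_{abl}|\le4\eps J$ for all $u$ and $l$. Let $O$ be the orthogonal map of $\R^D$ that applies $V/\sqrt q$ to the index $b$. Summing over $u$ and $l$, we obtain
\[
 \norm{Ow}_{\ell_1}\le4\eps\sqrt q\,D\le D/15 .
\]
So $\Theta_y$ lies in a translated and rotated $\ell_1$-ball of radius $D/15$. The volume of this ball is $(2D/15)^D/D!\le(2e/15)^D\le e^{-D}$, which proves (a).

The divergence between two signs with means $t,t'\in[-\frac12,\frac12]$ is at most their $\chi^2$-divergence $(t-t')^2/(1-t'^2)\le\frac43(t-t')^2$. Since $(a,b)$ is uniform and the $z_l$ are conditionally independent, the chain rule gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
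We have $J\asymp\log m/\eps^2$ and $D\asymp\log m\,\log d/\eps^2$. The theorem follows from Lemma~\ref{lem:hard} and Proposition~\ref{prop:scheme}.
\end{proof}

\begin{remark}
An $(\alpha,\delta)$-gentle measurement is $(\alpha+\delta)$-gentle on average. Conversely, by Markov's inequality, Theorem~\ref{thm:online} with $\alpha\sqrt\delta$ in place of $\alpha$ yields an $(\alpha,\delta)$-gentle measurement. For fixed $\alpha,\delta>0$ with $\alpha+\delta\le\frac1{240}$, the complexity of $(\alpha,\delta)$-gentle shadow tomography in the range \eqref{eq:range} is therefore of order $\log^2m\,\log d/\eps^4$, both online and offline.
\end{remark}

\appendix

\section{Proof of Lemma~\ref{lem:kant}}\label{app:gentle}

Let $\sigma=\rho_1\otimes\dots\otimes\rho_n$, and let $\mathcal E(Y)=\Tr_n[(\id\otimes\rho_n)Y]$ be the expectation over the last register. The map $\mathcal E$ is positive and unital. It commutes with left and right multiplication by matrices that act only on the first $n-1$ registers.

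Put $B=B_n$ and $X=B^{-1/2}AB^{-1/2}$. The spectrum of $X$ lies in $[1,e^c]$, so $X+e^cX^{-1}\le(1+e^c)\id$. We apply $\mathcal E$ and use the scalar inequality $x(1+e^c-x)\le(1+e^c)^2/4$. This gives the Kantorovich inequality for positive maps,
\[
 \mathcal E(X^{-1})\le e^{-c}\big((1+e^c)\id-\mathcal E(X)\big)\le\cosh^2(c/2)\,\mathcal E(X)^{-1}.
\]
Conjugating by $B^{-1/2}$ and using $\cosh^2(c/2)\le e^{c^2/4}$, we get
\[
 \mathcal E(A^{-1})\le e^{c^2/4}\,\mathcal E(A)^{-1}.
\]
The matrix $\mathcal E(A)$ is $c$-balanced on $n-1$ registers, with bounding matrices $\mathcal E(B_j)$ for $j<n$. The first claim follows by induction on $n$.

For the second claim, note that $\varphi(t)=\log\Tr[\sigma A^t]$ is convex and vanishes at $0$. Hence $2\varphi(\frac12)+\varphi(-1)\ge0$. Let $\psi$ be a purification of $\sigma$. Its squared overlap with the unit vector $A^{1/2}\psi/\|A^{1/2}\psi\|$ is
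\[
 e^{2\varphi(1/2)-\varphi(1)}\ge e^{-\varphi(-1)-\varphi(1)}\ge e^{-nc^2/4}\ge1-\frac{nc^2}4 .
\]
The two pure states are thus at trace distance at most $c\sqrt n/2$. Tracing out the purifying system does not increase this distance. \qed

\section{Proof of Proposition~\ref{prop:transcript}}\label{app:transcript}

For a transcript $\tau$ and a Hermitian $X$, let $\pi_t(\cdot\,|X)$ be the distribution on $[2m]$ with
\[
 \pi_t(j|X)\propto\exp\big(\eta\Tr[W_j(X-\xi_t)]\big).
\]
It depends on $\tau$ only through $i_1,\dots,i_{t-1}$. Set
\[
 \ell_t(X)=-\log\pi_t(i_t|X)=\log\sum_{j=1}^{2m}\exp\big(\eta\Tr[(W_j-W_{i_t})(X-\xi_t)]\big),\qquad\mathcal L_\tau=\sum_{t=1}^T\ell_t .
\]
Then $e^{\mathcal L_\tau(X)}=\sum_{\tau'}e_{\tau\tau'}(X)$, where the sum is over all $\tau'$. Each $\ell_t$ is smooth and convex, and its gradient
\[
 \nabla\ell_t(X)=\eta\Big(\sum_j\pi_t(j|X)W_j-W_{i_t}\Big)
\]
has operator norm at most $2\eta$. If each $X_t$ is a function of $i_1,\dots,i_{t-1}$, then summing successively over $i_T,\dots,i_1$ gives
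\begin{equation}\label{eq:sumone}
 \sum_\tau\exp\Big(-\sum_{t=1}^T\ell_t(X_t)\Big)=1 .
\end{equation}
Since $\Gamma_\tau(\rho)\le e^{\mathcal L_\tau(\rho)}$, the choice $X_t=\rho$ proves the first claim. We prove the second in three steps.

\medskip\noindent\emph{Step 1: maximal likelihoods over a ball.} We show that for every $r>0$
\begin{equation}\label{eq:shtarkov}
 \sum_\tau\ \sup_{\norm{X-\rho}_1\le r}e^{-\mathcal L_\tau(X)}\le e^{4Hr},
\end{equation}
where $X$ ranges over Hermitian matrices. As in universal coding \cite{Sht}, such a sum is bounded through the regret of a sequential predictor. Define recursively $X_t=\rho+rZ_t$ and $Y_t=-\nabla\ell_t(X_t)/(2\eta)$, where $Z_t$ is assigned to $Y_1,\dots,Y_{t-1}$ by Lemma~\ref{lem:mmw}. Then $X_t$ is a function of $i_1,\dots,i_{t-1}$. For $\norm{X-\rho}_1\le r$, convexity and Lemma~\ref{lem:mmw} give
\[
 \sum_t\big(\ell_t(X_t)-\ell_t(X)\big)\le2\eta\sum_t\Tr[Y_t(X-X_t)]\le2\eta r\Big(\Big\|\sum_tY_t\Big\|_{op}-\sum_t\Tr[Y_tZ_t]\Big)\le4Hr .
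\]
Together with \eqref{eq:sumone}, this proves \eqref{eq:shtarkov}.

\medskip\noindent\emph{Step 2: the effect of the truncation.} Fix $\tau$. Let $X_\tau$ minimize $\mathcal L_\tau(X)+24H\norm{X-\rho}_1$ over all Hermitian $X$. A minimizer exists because $\mathcal L_\tau\ge0$. Put $r_\tau=\norm{X_\tau-\rho}_1$ and $g=\nabla\mathcal L_\tau(X_\tau)$. By optimality, $-g/(24H)$ is a subgradient of $\norm\cdot_1$ at $X_\tau-\rho$. This means
\[
 \norm g_{op}\le24H\qquad\text{and}\qquad\Tr[g(\rho-X_\tau)]=24Hr_\tau .
\]
Draw $j_1,\dots,j_T$ independently, with $j_t\sim\pi_t(\cdot\,|X_\tau)$. A given sequence $\tau'$ then has probability $e_{\tau\tau'}(X_\tau)e^{-\mathcal L_\tau(X_\tau)}$. We can write $G_{\tau\tau'}-g=2\eta\sum_tY_t$, where the $Y_t=\frac12(W_{j_t}-\E W_{j_t})$ are independent centred contractions. The matrix $Z_t$ that Lemma~\ref{lem:mmw} assigns to $Y_1,\dots,Y_{t-1}$ is independent of $Y_t$, so $\E\Tr[Z_tY_t]=0$. Hence $\E\norm{G_{\tau\tau'}-g}_{op}\le4H$.

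By Markov's inequality, $\norm{G_{\tau\tau'}-g}_{op}\le8H$ with probability at least $\frac12$. Every such $\tau'$ has $\norm{G_{\tau\tau'}}_{op}\le32H=\Lambda$, so it appears in \eqref{eq:cost}. It also satisfies
\[
 e_{\tau\tau'}(\rho)=e_{\tau\tau'}(X_\tau)\,e^{\Tr[G_{\tau\tau'}(\rho-X_\tau)]}\ge e_{\tau\tau'}(X_\tau)\,e^{16Hr_\tau}.
\]
Summing over these $\tau'$ yields
\begin{equation}\label{eq:envelope}
 \Gamma_\tau(\rho)^{-1}\le2\exp\big(-\mathcal L_\tau(X_\tau)-16Hr_\tau\big).
\end{equation}

\medskip\noindent\emph{Step 3: summation.} Let $r_0=\eps/8$, and let $a\ge1$ be an integer. By \eqref{eq:shtarkov} and \eqref{eq:envelope}, the transcripts with $ar_0<r_\tau\le(a+1)r_0$ contribute to $\sum_\tau\Gamma_\tau(\rho)^{-1}$ at most
\[
 2\exp\big(4H(a+1)r_0-16Har_0\big)\le2e^{-aH\eps}.
\]
Since $H\eps\ge32h\log(2m)\ge10$, all transcripts with $r_\tau>r_0$ together contribute at most $4e^{-10}$.

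Now let $\tau$ be inaccurate with $r_\tau\le r_0$. There is an index $j$ with $\sum_t\Tr[W_j(\rho-\xi_t)]>T\eps$. On the other hand, Lemma~\ref{lem:mmw} and \eqref{eq:param} give $\sum_t\Tr[W_{i_t}(\rho-\xi_t)]\le2\sqrt{Th}\le T\eps/4$. Keeping only the term $j$ in each $\ell_t$, we find
\[
 \mathcal L_\tau(X_\tau)\ge\eta\sum_t\Tr[(W_j-W_{i_t})(X_\tau-\xi_t)]\ge\eta\Big(T\eps-\frac{T\eps}4-2Tr_0\Big)=2T\log(2m).
\]
There are $(2m)^T$ transcripts, so by \eqref{eq:envelope} those of this kind contribute at most $2(2m)^{-T}$. As $T\ge64$, we have $4e^{-10}+2(2m)^{-T}\le\frac1{10}$. \qed

\section{Proof of Theorem~\ref{thm:online}}\label{app:online}

Fix a product state $\sigma$ with purification $\psi$. The possible sequences of test results form a finite binary tree, and each internal node $v$ determines the matrix $Z_v$ of the next test. This is also the case when the $E_i$ are chosen adaptively. Let $\phi_v$ be the unnormalized vector obtained by applying to $\psi$ the square roots of the effects on the path to $v$. The node $v$ is reached with probability $P(v)=\norm{\phi_v}^2$.

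We compare the procedure with an \emph{ideal} one. At the node $v$, the ideal procedure leaves the state alone and says ``update'' with probability $q_v=s(z_v)$, where $z_v=\Tr[\sigma Z_v]$. Let $Q(v)$ be the probability that it reaches $v$.

\begin{lemma}\label{lem:hybrid}
If $n\ge\lambda^2$, then the sum over the leaves $\omega$ satisfies
\[
 \sum_\omega\big\|\phi_\omega-\sqrt{Q(\omega)}\,\psi\big\|^2\le\frac{8K\lambda^2}n .
\]
\end{lemma}

\begin{proof}
Put $o(v)=\sqrt{Q(v)}\operatorname{Re}\langle\psi,\phi_v\rangle$. The left side equals $2-2\sum_\omega o(\omega)$, and $o=1$ at the root. If $v_0$ and $v_1$ are the children of $v$, then
\[
 o(v)-o(v_0)-o(v_1)=\sqrt{Q(v)}\operatorname{Re}\langle N_v\psi,\phi_v\rangle\le\sqrt{P(v)Q(v)}\,\norm{N_v\psi},
\]
where, with $\vartheta=\arcsin\sqrt s$,
\[
 N_v=\id-\sqrt{q_v\,s(Z_v)}-\sqrt{(1-q_v)(\id-s(Z_v))}=\id-\cos\big(\vartheta(Z_v)-\vartheta(z_v)\id\big).
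\]
We have $0\le\vartheta'\le\frac12\sqrt s$ and $s(z_v+x)\le e^{|x|}q_v$. Therefore
\[
 0\le1-\cos\big(\vartheta(z_v+x)-\vartheta(z_v)\big)\le\tfrac18\,q_v\,x^2e^{|x|}.
\]
Let $\beta=\lambda/\sqrt n\le1$, and let the random variable $U$ have the law of the observable $(Z_v-z_v\id)/\beta$ under $\sigma$. The tested matrix has its spectrum in an interval of length $1$, so \eqref{eq:hoeff} gives $\E e^{tU}\le e^{t^2/8}$ for all real $t$. Since $U^4\le5e^{|U|}$,
\[
 \norm{N_v\psi}^2\le\frac{q_v^2\beta^4}{64}\,\E\big[U^4e^{2|U|}\big]\le\frac{10e^{9/8}}{64}\,q_v^2\beta^4\le q_v^2\beta^4 .
\]
Summing over the internal nodes, we obtain
\[
 1-\sum_\omega o(\omega)\le\beta^2\sum_vq_v\sqrt{P(v)Q(v)} .
\]
It remains to show that the last sum is at most $4K$.

Let $S_v$ be the sum of $q_u$ over the proper ancestors $u$ of $v$, and let $a=1/(2K)\le\frac12$. We use
\[
 \sqrt{P(v)Q(v)}\le\tfrac12P(v)e^{-aS_v}+\tfrac12Q(v)e^{aS_v}.
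\]
Since $q_v\le1$, the sums over the internal nodes on the path to any leaf $\omega$ satisfy
\[
 \sum_vq_ve^{-aS_v}\le e^a\int_0^\infty e^{-at}\,dt\le\frac2a
 \qquad\text{and}\qquad
 \sum_vq_ve^{aS_v}\le\int_0^{S_\omega}e^{at}\,dt=\frac{e^{aS_\omega}-1}a .
\]
Let $\kappa_v\le K$ be the number of updates on the path to $v$. Because $1-e^{-2a}\ge a$, we have $e^{aq_v}(1-q_v+q_ve^{-2a})\le1$. Thus $\exp(aS_v-2a\kappa_v)$ is a supermartingale under $Q$, and $\E_Q[e^{aS_\omega}]\le e^{2aK}=e$. We average the first path bound under $P$ and the second under $Q$. This gives
\[
 \sum_vq_v\sqrt{P(v)Q(v)}\le\frac1a+\frac{e-1}{2a}\le4K. \qedhere
\]
\end{proof}

We can now prove the theorem. By the assumption on $n$, the bound in Lemma~\ref{lem:hybrid} is at most $\alpha^2$. The trace distance does not increase under partial traces, so
\[
 P(\omega)\,\Delta_\omega(\sigma)^2\le\norm{\phi_\omega}^2-|\langle\psi,\phi_\omega\rangle|^2\le\big\|\phi_\omega-\sqrt{Q(\omega)}\,\psi\big\|^2 .
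\]
Summing over $\omega$ gives the stated bound on the disturbance. By the Cauchy--Schwarz inequality, the procedure is $\alpha$-gentle on average.

For the accuracy, let $\sigma=\rho^{\otimes n}$. Lemma~\ref{lem:hybrid} implies $\sum_\omega(\sqrt{P(\omega)}-\sqrt{Q(\omega)})^2\le\alpha^2$, and hence $\TV(P,Q)\le\alpha\le\frac15$. It is therefore enough to show that the ideal procedure succeeds with probability at least $\frac9{10}$.

Call an ideal test of $W$ wrong if it updates although $\Tr[W(\rho-\xi)]\le\eps/2$, or passes although $\Tr[W(\rho-\xi)]\ge\eps$. Given the past, a test is wrong with probability at most $e^{-\lambda\eps/4}=1/(20(m+K))$. There are at most $2(m+K)$ tests, so with probability at least $\frac9{10}$ none is wrong. On this event the procedure makes fewer than $K$ updates. Indeed, otherwise the sum of $\Tr[W(\rho-\xi)]$ over the updates would exceed $K\eps/2\ge2\sqrt{Kh}$, contrary to Lemma~\ref{lem:mmw}. Every answer is thus given after both $E_i$ and $-E_i$ have passed, and so it is within $\eps$ of $\Tr[E_i\rho]$.

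Finally, in the range \eqref{eq:range} we have $K=O(\sqrt m)$. Hence $\lambda=O(\log m/\eps)$ and $K\lambda^2=O(\log^2m\,\log d/\eps^4)$. \qed

\section{Proof of Proposition~\ref{prop:scheme}}\label{app:lower}

We write $\Theta_\omega$ for the set $\Theta_{\hat f(\omega)}$ of parameters for which the outcome $\omega$ is correct.

\subsection{Gentleness for every outcome}

Let $P$ and $Q$ be distributions on $[d]$, and assume first that $\TV(P^n,Q^n)\le\frac12$. The measure $\min(P^n,Q^n)$ then has mass at least $\frac12$. We integrate the inequality
\[
 |p_\omega(P)-p_\omega(Q)|\le|p_\omega(x)-p_\omega(P)|+|p_\omega(x)-p_\omega(Q)|
\]
against this measure and apply Proposition~\ref{prop:stable} i). The result is
\[
 \tfrac12|p_\omega(P)-p_\omega(Q)|\le4\alpha\big(p_\omega(P)+p_\omega(Q)\big),
 \quad\text{so that}\quad
 p_\omega(Q)\le\frac{1+8\alpha}{1-8\alpha}\,p_\omega(P)\le e^{32\alpha}p_\omega(P).
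\]

For arbitrary $P$ and $Q$, consider the path $P_t=\cos^2(t)P+\sin^2(t)Q$ with $t\in[0,\pi/2]$. It is the image of a coin of bias $\sin^2t$ under a fixed Markov kernel. Two such coins have Hellinger affinity $\cos(t-t')$, and so
\[
 \TV(P_t^n,P_{t'}^n)\le\sqrt{1-\cos^{2n}(t-t')}\le\sqrt n\,|t-t'| .
\]
We can thus pass from $P$ to $Q$ in $\lceil\pi\sqrt n\rceil\le5\sqrt n$ steps of the kind treated above. This gives $p_\omega(Q)\le e^{160\alpha\sqrt n}p_\omega(P)$ for all $P$, $Q$ and $\omega$.

Fix any $P$. Accuracy and property (a) of Definition~\ref{def:hard} now imply
\[
 \frac23\le\sum_\omega\int_{\Theta_\omega}p_\omega(P_\theta)\,d\theta\le e^{160\alpha\sqrt n}\sum_\omega p_\omega(P)\,e^{-D}=e^{160\alpha\sqrt n-D}.
\]
Hence $160\alpha\sqrt n\ge D-\log\frac32\ge D/2$, which is part i).

\subsection{Gentleness on average}

Let $\mu$ be the standard Gaussian measure on $\R^D$, and let $\Phi$ be the standard normal distribution function. We use the Gaussian isoperimetric inequality \cite{Bor}: if $A$ is closed and $\mu(A)=\Phi(-t)$, then its closed Euclidean $r$-neighbourhood $A^r$ satisfies $\mu(A^r)\ge\Phi(-t+r)$.

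We parametrize the family by $g\in\R^D$, through $\theta=\Phi(g)-\frac12$ in each coordinate, and write $P_g$ for $P_\theta$. This map is $1$-Lipschitz and sends $\mu$ to the uniform distribution on $\Theta$. We identify $\Theta_\omega$ with its preimage, so that $\mu(\Theta_\omega)\le e^{-D}$. By property (b) and Pinsker's inequality,
\begin{equation}\label{eq:lip}
 \TV(P_g^n,P_{g'}^n)\le\sqrt{n/J}\,\norm{g-g'}_2 .
\end{equation}

\medskip\noindent\emph{Step 1: a random family of cells.} Let $\zeta$ be a sequence of independent uniform points $(\omega_i,t_i)$ of $\Omega\times[0,1]$. For a distribution $p$ on $\Omega$, let $Y_\zeta(p)$ be the first $\omega_i$ with $t_i<p(\omega_i)$. Then $Y_\zeta(p)$ has law $p$, and $Y_\zeta(p)\ne Y_\zeta(p')$ with probability at most $2\,\TV(p,p')$ \cite{Hol}. We write $Y_\zeta(x)$ and $Y_\zeta(g)$ for the outcomes drawn in this way from $(p_\omega(x))_\omega$ and $(p_\omega(P_g))_\omega$. Define
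\[
 u_\omega(g)=\Prob_{x\sim P_g^n}\big(Y_\zeta(x)=\omega\big),\qquad A_\omega=\{g:u_\omega(g)\ge0.9\},\qquad U=\R^D\setminus\bigcup_\omega A_\omega .
\]
These objects depend on $\zeta$. The cells $A_\omega$ are disjoint, and they are closed by \eqref{eq:lip}.

By Proposition~\ref{prop:stable} ii), the expected total variation distance between $(p_\omega(x))_\omega$ and $(p_\omega(P_g))_\omega$ is at most $2\alpha$. Hence $\E_\zeta[1-u_{Y_\zeta(g)}(g)]\le4\alpha$ for every $g$. By Markov's inequality, $g$ lies in the cell of $Y_\zeta(g)$ except with probability $40\alpha$ over $\zeta$. By accuracy, $g\in\Theta_{Y_\zeta(g)}$ with probability at least $\frac23$. Integrating over $g$, we get
\[
 \E_\zeta\,\mu(U)\le40\alpha\qquad\text{and}\qquad\E_\zeta\sum_\omega\mu(A_\omega\cap\Theta_\omega)\ge\frac23-40\alpha\ge\frac12 .
\]
Call a cell \emph{small} if $\mu(A_\omega)\le4e^{-D}$. Every other cell has $\mu(A_\omega\cap\Theta_\omega)\le\mu(A_\omega)/4$, so these cells contribute at most $\frac14$ to the last sum. Consequently
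\begin{equation}\label{eq:small}
 \E_\zeta\sum_{A_\omega\ \mathrm{small}}\mu(A_\omega)\ge\frac14 .
\end{equation}

\medskip\noindent\emph{Step 2: the boundaries of the cells.} Let $r=0.3\sqrt{J/n}$. By \eqref{eq:lip} we have $u_\omega\ge0.6$ on $A_\omega^r$. Since $\sum_\omega u_\omega=1$, the shells $A_\omega^r\setminus A_\omega$ are disjoint subsets of $U$.

Consider a small cell of positive measure, and write $\mu(A_\omega)=\Phi(-t)$ with $t>0$. From
\[
 4e^{-D}\ge\Phi(-t)\ge\Phi'(t+1)\ge e^{-t^2-2}
\]
and $D\ge100$ we get $t\ge t_0:=\sqrt{D/2}$. Put $r'=\min\{r,t_0\}$. The isoperimetric inequality and the bound $\Phi'(t)\ge t\,\Phi(-t)$ give
\[
 \mu(A_\omega^r\setminus A_\omega)\ge\Phi(-t+r')-\Phi(-t)\ge r'\,\Phi'(t)\ge r't_0\,\mu(A_\omega).
\]
We sum over the small cells and take the expectation over $\zeta$. By \eqref{eq:small}, this yields $r't_0/4\le40\alpha$. Since $t_0^2\ge50>160\alpha$, we must have $r'=r$. Thus
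\[
 0.09\,\frac Jn\cdot\frac D2\le(160\alpha)^2,
\]
and so $n\ge JD/(6\cdot10^5\alpha^2)$. This is part ii). \qed

\end{document}
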